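\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Ground States of Long-Range Repulsion\\ in a Periodic Potential Are Ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aubry and Le Daeron proved that every ground state of a nearest-neighbour
chain in a periodic potential is ordered with respect to its translates.
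Their proof rests on the fact that two ground states cross at most once.
Both statements can fail as soon as second neighbours interact. We show
that they hold again at infinite range, when all pairs of particles repel
with a completely monotone force. This includes $d^{-s}$ for every $s>0$,
hence the Coulomb, logarithmic and Riesz chains. The periodic potential
need only be lower semicontinuous, and the ordering theorem assumes nothing
about the density or the gaps. It follows that every ground state is
periodic, heteroclinic, or described by a hull function that depends only
on its mean spacing. For the zero potential, every principal-value
equilibrium is an arithmetic progression. The proof realizes the
interaction, after approximation, as the Green function of a planar
network. Nodal domains in this network tell us which particles two ground
states should exchange.
\end{abstract}

\section{Introduction}

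Benjamini \cite{Ben15} asked whether identical repelling particles in
equilibrium on the line must be equally spaced. Georgakopoulos and
Kolountzakis \cite{GK17} settled the case in which the gaps attain their
supremum or infimum. Ferudun \cite{Fer26} recently gave a positive answer
for the forces $d^{-s}$ with $1<s\le2$. One of the cases left open there is
that of forces summed as a principal value, which is needed for $s\le1$.
Ferudun also observed that equilibria are ground states, by convexity.
Benjamini's question is thus the simplest case of a basic problem of
Aubry--Mather theory. Put the particles in a periodic potential. Is every
ground state ordered with respect to its translates?

For nearest-neighbour interactions the answer is yes. This theorem of Aubry
and Le Daeron \cite{ALD83} is the basis of the classification of the ground
states of the Frenkel--Kontorova model; see also \cite{Mat82,Ban88}. It is
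derived from Aubry's lemma, which says that two ground states cross at most
once. For larger finite range that lemma fails, and there can be ground
states that are not ordered \cite{Bla89,MR15}. Mramor and Rink \cite{MR15}
proved, for finite range and under a strong twist condition, that these
exceptions oscillate and grow exponentially. For long-range models, Candel
and de la Llave \cite{CdlL98} and de la Llave and Valdinoci \cite{dlLV10}
constructed ordered solutions of every rotation number. Their results do
not say whether other ground states exist, and their hypotheses exclude the
Coulomb interaction.

We prove the crossing lemma and the ordering theorem for all forces of the
form
\begin{equation}\label{eq:F}
F(d)=\int_{(0,\infty)}e^{-\lambda d}\,\mu(d\lambda)<\infty\qquad(d>0),
\end{equation}
where $\mu\ne0$ is a positive measure. By Bernstein's theorem, these are
the nonzero completely monotone functions that vanish at infinity. Examples
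are $d^{-s}$ and $e^{-d}d^{-s}$ with $s>0$. Let $V$ be an even function
with $V'=-F$ on $(0,\infty)$ and $V(0)=V(0+)\in(-\infty,\infty]$, and put
$J(x)=V''(x)>0$ for $x\ne0$. The \emph{substrate} is a lower semicontinuous
function $W\colon\R\to(-\infty,\infty]$, not identically $\infty$. The
energy of finitely many particles is
\[
H(\{x_1,\dots,x_m\})=\sum_{i<j}V(x_i-x_j)+\sum_iW(x_i).
\]

A \emph{configuration} $X$ is a locally finite multiset of real numbers,
which we identify with its counting measure. We write $X_R=X\cap[-R,R]$. A
\emph{counting function} of $X$ is a function $N_X\colon\R\to\Z$ with
$N_X(y)-N_X(x)=\#(X\cap(x,y])$ for $x<y$. It is unique up to an additive
integer.

\begin{definition}\label{def:gs}
A configuration $X$ is a \emph{ground state} if $H(X_R)<\infty$ for all
$R$, and
\begin{equation}\label{eq:gs}
\liminf_{R\to\infty}\bigl(H(X'_R)-H(X_R)\bigr)\ge0
\end{equation}
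whenever $X'$ is obtained from $X$ by moving finitely many particles.
\end{definition}

\begin{theorem}[Ordering]\label{thm:main}
Let $W$ be $1$-periodic, and let $X$ be a ground state with at least two
particles. Then $X$ has a nondecreasing enumeration $(a_n)_{n\in\Z}$, and
for all $p,q\in\Z$
\begin{equation}\label{eq:birk}
a_{n+p}-q\ge a_n\ \text{ for all }n,\qquad\text{or}\qquad
a_{n+p}-q\le a_n\ \text{ for all }n.
\end{equation}
In particular there is a number $\omega>0$, the \emph{mean spacing}, with
\begin{equation}\label{eq:omega}
|a_m-a_n-(m-n)\omega|\le1\qquad\text{for all }m,n\in\Z.
\end{equation}
\end{theorem}

Property \eqref{eq:birk} is also called the Birkhoff property. The main
step in its proof is the next theorem, in which $W$ need not be periodic.
We say that $u$ \emph{changes sign at most once} if there are no $x<y<z$
with $u(x)u(y)<0$ and $u(y)u(z)<0$.

\begin{theorem}[Single crossing]\label{thm:cross}
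Let $X$ and $Y$ be ground states, with any choice of counting functions,
and suppose that $u=N_Y-N_X$ satisfies
\begin{equation}\label{eq:int}
\int_\R J(1+|x|)\,|u(x)|\,dx<\infty.
\end{equation}
Then $u$ changes sign at most once. In particular, if $(a_n)_{n\in\Z}$ and
$(b_n)_{n\in\Z}$ are nondecreasing enumerations of $X$ and $Y$, then
$a_n-b_n$ changes sign at most once.
\end{theorem}

Condition \eqref{eq:int} holds if $u$ is bounded. By Fubini's theorem it
also holds if the total forces are finite, that is, if
$\sum_yF(1+|y|)<\infty$ for both configurations.

Together the two theorems give the Aubry--Mather description of all ground
states.

\begin{theorem}[Classification]\label{thm:class}
Let $W$ be $1$-periodic, and regard ground states with at least two
particles as nondecreasing sequences $a=(a_n)_{n\in\Z}$.
\begin{enumerate}
\item[(a)] Put $\kappa=\#\{x\in[0,1):W(x)<\infty\}$ if $V(0)=\infty$, and
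$\kappa=\infty$ otherwise. A number $\omega>0$ is the mean spacing of some
ground state if and only if $\omega\ge1/\kappa$.
\item[(b)] If $a$ has mean spacing $q/p$, with integers $p,q\ge1$, then
there are ground states $a^\pm$ with $a^\pm_{n+p}=a^\pm_n+q$ and
$a_n-a_n^\pm\to0$ as $n\to\pm\infty$. The sequence $a$ lies between $a^-$
and $a^+$.
\item[(c)] For every irrational $\omega>1/\kappa$ there is a nondecreasing
function $h$ with $h(t+1)=h(t)+1$ such that every ground state of mean
spacing $\omega$ satisfies, for some $\alpha\in\R$,
\[
h\bigl((n\omega+\alpha)-\bigr)\le a_n\le h\bigl((n\omega+\alpha)+\bigr)
\qquad\text{for all }n.
\]
For every $\alpha$, both bounding sequences are ground states. Any two
ground states $a,b$ of mean spacing $\omega$ satisfy $a\le b$ or $b\le a$.
\end{enumerate}
\end{theorem}

The zero substrate has every period. This answers Benjamini's question in
its principal-value form.

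\begin{corollary}\label{cor:pv}
Let $F$ be as in \eqref{eq:F}. A locally finite set $X\subset\R$ with at
least two points satisfies
\begin{equation}\label{eq:pv}
\lim_{R\to\infty}\sum_{y\in X,\ 0<|y-x|\le R}\sgn(y-x)\,F(|y-x|)=0
\qquad\text{for all }x\in X
\end{equation}
if and only if it is a two-sided infinite arithmetic progression.
\end{corollary}

\begin{remark}[Conventions]
(a) If the total forces are finite, the energy change in \eqref{eq:gs} is
an absolutely convergent series (or $+\infty$), and
Definition~\ref{def:gs} is the usual one. No recurrence is required, so our
ground states are the minimum energy configurations of \cite{ALD83}.

(b) If $V(0)=\infty$, as for $F(d)=d^{-s}$ with $s\ge1$, ground states have
no multiple points. The value $W=\infty$ allows us to confine the particles
to a periodic set, for example to $\Z$.

(c) Section~\ref{sec:harm} proves \eqref{eq:birk} for the other standard
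long-range Frenkel--Kontorova model, in which labelled particles are joined
by harmonic springs of strength such as $|i-j|^{-1-s}$.
\end{remark}

\paragraph{Idea of the proof.}
Two ground states can exchange their particles in any bounded stretch
between two crossings. The substrate energy is unaffected, and the total
energy changes by $\iint J(x-y)w(x)(u-w)(y)\,dx\,dy$, where $w$ is the
restriction of $u=N_Y-N_X$ to the exchanged stretches
(Lemma~\ref{lem:exchange}). For nearest neighbours it suffices to exchange
one stretch. At long range a stretch can be held in place by distant
stretches on which $u$ has the same sign, so we must find a suitable
family. If $J$ is a finite sum of exponentials, it is the boundary Green
function of a planar network (Lemma~\ref{lem:ladder}). We let $u$ generate
a potential in this network, and group together the stretches that are
linked by its nodal domains. By the maximum principle, exchanging a bounded
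group does not raise the energy. By planarity, groups do not interlace, so
at most two of them reach the ends of the line (Lemma~\ref{lem:partition}).
This leads to Theorem~\ref{thm:cross}. A single crossing of a ground state
with its own translate is then excluded by comparison with a periodic
ground state, following the classical scheme of \cite{ALD83,Ban88}.

\section{Exchanging particles between two ground states}\label{sec:exchange}

The functions $F$ and $J$ are Laplace transforms of positive measures, so
they are decreasing and log-convex on $(0,\infty)$. Hence, for every $c>0$,
\begin{equation}\label{eq:shift}
F(t)/F(t+c)\ \text{ and }\ J(t)/J(t+c)\ \text{ are nonincreasing in }t>0.
\end{equation}
Thus bounded shifts of the argument do not affect convergence at infinity;
we use this freely. Since $F(\infty)=0$, we have
$\int_1^\infty J<\infty$ and $\int_1^\infty J/F=\infty$. So for measurable
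$f\ge0$,
\begin{equation}\label{eq:subseq}
\int_1^\infty J(R)f(R)\,dR<\infty\quad\Longrightarrow\quad
\liminf_{R\to\infty}F(R)f(R)=0.
\end{equation}

A \emph{step function} is a right-continuous, piecewise constant function
$u\colon\R\to\R$ with finitely many jumps in each bounded interval. A point
$t$ is a \emph{cut point} of $u$ if $u(t-)u(t)\le0$. A \emph{piece} of $u$
is a function $u\one_\Sigma$, where $\Sigma$ is a finite union of bounded
intervals $[t,t')$ whose endpoints are cut points. Put
\[
\langle w,v\rangle=\iint J(x-y)\,w(x)v(y)\,dx\,dy .
\]

\begin{lemma}[Exchange]\label{lem:exchange}
Let $X,Y$ be finite configurations of finite energy, and let $w$ be a piece
of $u=N_Y-N_X$. Then $N_X+w$ and $N_Y-w$ are counting functions of
configurations $X'$ and $Y'$, with as many particles as $X$ and $Y$
respectively, and
\[
H(X')+H(Y')-H(X)-H(Y)=\langle w,u-w\rangle .
\]
The integral converges absolutely.
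\end{lemma}

\begin{proof}
Let $w=u\one_\Sigma$ and $v=u-w$. At a boundary point $t$ of $\Sigma$, the
jumps of $w$ and $v$ are $u(t)$ and $-u(t-)$ in some order. At any other
point one of the two jumps is zero. So these jumps never have opposite
signs, and the Jordan decomposition $dw=\eta-\xi$ satisfies $\eta\le Y$ and
$\xi\le X$. The masses of $\eta$ and $\xi$ agree, because $w$ has compact
support. With $X^0=X-\xi$ and $Y^0=Y-\eta$ we have $X'=X^0+\eta$,
$Y'=Y^0+\xi$ and $dv=Y^0-X^0$.

The energies of the four parts $\xi,\eta,X^0,Y^0$ cancel, and the energy
change is
\[
-\iint V(x-y)\,dw(x)\,dv(y).
\]
All terms here are finite. Indeed, if $V(0)=\infty$, then $X$ and $Y$ are
sets and $u$ has jumps $\pm1$. In that case $\xi+\eta$ is disjoint from
$X^0+Y^0$, and $w$ and $v$ have disjoint closed supports.

Decompose $w$ and $v$ into their nonzero steps. By bilinearity and symmetry
it remains to treat $w=\one_{[a,b)}$ and $v=\one_{[c,d)}$ with $b\le c$.
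In this case
\[
\langle w,v\rangle=V(c-b)-V(c-a)+V(d-a)-V(d-b)=-\iint V(x-y)\,dw(x)\,dv(y).
\]
For $d=\infty$ the two terms containing $d$ disappear, since $F(\infty)=0$.
\end{proof}

The only a priori estimate we need is a consequence of minimality.

\begin{lemma}\label{lem:sum}
If $W$ is $1$-periodic and $X$ is a ground state, then
$\sum_{y\in X}J(1+|y|)<\infty$.
\end{lemma}

\begin{proof}
We may assume that $X$ is infinite. Let $\kappa$ be as in
Theorem~\ref{thm:class}(a). If $\kappa<\infty$, there are at most $\kappa$
particles per period, and the claim is clear.

Let $\kappa=\infty$, and choose particles $x,x'$ with $x'-x>3$. We can move
$x$ to some $z\in(x,x+1]$ keeping the energy finite: take $z=x+1$ if
$V(0)<\infty$, and otherwise an unoccupied point with $W(z)<\infty$.
Likewise we can move $x'$ to some $z'\in[x'-1,x')$. Fix $r>|x|+|x'|$. The
function $\Psi_R(t)=\sum_{y\in X,\,r<|y|\le R}V(t-y)$ is convex on
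$(-r,r)$. By \eqref{eq:gs}, applied to each of the two moves, both
$\Psi_R(z)-\Psi_R(x)$ and $\Psi_R(z')-\Psi_R(x')$ are bounded below as
$R\to\infty$. By convexity, $\Psi_R'(z)\ge-C$ and $\Psi'_R(z')\le C$ for
some constant $C$. Since $z'-z>1$,
\[
\sum_{y\in X,\,r<|y|\le R}J(|y|+r)\le\int_z^{z'}\Psi_R''(t)\,dt\le2C .
\]
Let $R\to\infty$ and use \eqref{eq:shift}.
\end{proof}

\begin{definition}
A step function $u$ is \emph{stable} if it satisfies \eqref{eq:int} and,
for every piece $w$ of $u$, the integral $\langle w,u-w\rangle$ converges
absolutely and is nonnegative.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $X$ and $Y$ be ground states.
\begin{enumerate}
\item[(a)] If $u=N_Y-N_X$ satisfies \eqref{eq:int}, then $u$ is stable.
\item[(b)] If $W$ is $1$-periodic and $p,q\ge1$ are integers, then
$u(x)=N_X(x+q)-N_X(x)-p$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a piece $w$ of $u$, and let $R$ be large.

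(a) Let $u_R=N_{Y_R}-N_{X_R}$, normalized to equal $u$ on $[-R,R]$. It is
constant on each side of this interval. The moves in
Lemma~\ref{lem:exchange} depend only on $w$, so \eqref{eq:gs} gives
\begin{equation}\label{eq:trunc}
\liminf_{R\to\infty}\langle w,u_R-w\rangle\ge0 .
\end{equation}
Note that \eqref{eq:trunc} does not use \eqref{eq:int}. The region
$|y|>R$ contributes $O\bigl(F(R)(|u(R)|+|u((-R)-)|)\bigr)$ to the integral.
By \eqref{eq:int} and \eqref{eq:subseq}, this tends to $0$ along a sequence
of radii. The rest tends to $\langle w,u-w\rangle$, which converges
absolutely by Lemma~\ref{lem:exchange} and \eqref{eq:int}.

(b) Lemma~\ref{lem:sum} gives \eqref{eq:int}. Apply
Lemma~\ref{lem:exchange} to $X_R$ and its translate by $-q$, with
$u_R(x)=\#(X_R\cap(x,x+q])-p$. Since $H$ is invariant under this
translation, both energy changes come from fixed moves of $X$. So
\eqref{eq:trunc} holds again. Now $u_R=u$ on $[-R,R-q]$ and
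$|u_R|\le|u|+2p$, and dominated convergence applies.
\end{proof}

\section{Stable functions change sign at most once}\label{sec:planar}

In this section we use only that
$J(x)=\int_{(0,\infty)}e^{-\lambda|x|}\,\nu(d\lambda)<\infty$ for $x\ne0$,
with a positive measure $\nu\ne0$. For the particle model,
$\nu(d\lambda)=\lambda\,\mu(d\lambda)$.

The first lemma builds a network of $d$ parallel lines, each coupled only
to the adjacent ones. It is a finite version of the extension technique of
\cite{CS07,KM18}.

\begin{lemma}[A planar network]\label{lem:ladder}
Let $J(x)=\sum_{l=1}^dc_le^{-\lambda_l|x|}$, with distinct $\lambda_l>0$,
with $c_l>0$, and with $\sum_l2\lambda_lc_l=1$. There is a positive
definite symmetric tridiagonal $d\times d$ matrix $A$, with nonpositive
off-diagonal entries, that has the following property. Put
\[
\Ec(\phi,\eta)=\int_\R(\phi'\cdot\eta'+A\phi\cdot\eta)\,dx
\qquad\text{for }\phi,\eta\in H^1(\R;\R^d).
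\]
For bounded measurable $f$ of compact support, let $Gf\in H^1(\R;\R^d)$ be
defined by $\Ec(Gf,\eta)=\int f\eta_1$ for all $\eta$. Then $(Gf)_1=J*f$.
If $f\ge0$, all components of $Gf$ are nonnegative.
\end{lemma}

\begin{proof}
Let $\Lambda=\operatorname{diag}(\lambda_l^2)$, and let $b$ be the unit
vector with entries $\sqrt{2\lambda_lc_l}$. The vectors $(-\Lambda)^jb$,
$0\le j<d$, are independent, by the Vandermonde determinant. The
Gram--Schmidt process turns them into an orthonormal basis
$e_1=b,e_2,\dots,e_d$. For $j<d$, the vector $-\Lambda e_j$ lies in the
span of $e_1,\dots,e_{j+1}$ and has a positive coefficient at $e_{j+1}$. So
the matrix $A$ of $\Lambda$ in this basis has the required form.

In the original coordinates, the solution of $-\phi''+\Lambda\phi=fb$ has
the entries $\frac{b_l}{2\lambda_l}e^{-\lambda_l|\cdot|}*f$. Its scalar
product with $b$ is $J*f$.

Finally let $f\ge0$, and write $Gf=\phi^+-\phi^-$ componentwise in the new
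basis. The signs of the off-diagonal entries give
$\Ec(\phi^+,\phi^-)\le0$. Hence
$0\le\Ec(Gf,\phi^-)\le-\Ec(\phi^-,\phi^-)$, and $\phi^-=0$.
\end{proof}

Let $u\not\equiv0$ be a step function. List its nonzero steps from left to
right, and group them into maximal runs of equal sign, called
\emph{blocks}. Index the blocks, in order, by an interval $K\subset\Z$. Let
$\sigma_k\in\{\pm1\}$ be the sign of the $k$-th block, and $I_k$ the
interior of its convex hull. The signs alternate, and $u$ changes sign at
most once if and only if $|K|\le2$. For $S\subset K$ put
$u_S=\sum_{k\in S}u\one_{I_k}$. A partition of $K$ is \emph{noncrossing} if
there are no $k<k'<l<l'$ with $k,l$ in one class and $k',l'$ in another.

\begin{lemma}[Noncrossing partition]\label{lem:partition}
Let $u\not\equiv0$ be a step function satisfying \eqref{eq:int}. There is a
noncrossing partition of $K$ such that, for every class $S$, the sign
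$\sigma_k$ is the same for all $k\in S$, and
\begin{equation}\label{eq:field}
\sigma_k\,\bigl(J*(u-u_S)\bigr)(x)\le0\qquad\text{for all }k\in S,\ x\in I_k .
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1 and 2 we assume that $u$ has compact support and that $J$ is a
finite sum of exponentials. After multiplying $J$ by a constant,
Lemma~\ref{lem:ladder} applies.

\emph{Step 1: the partition.} Let $(\phi_1,\dots,\phi_d)=Gu$; these
functions are continuous. Add a row $\phi_0=\sum_k\sigma_k\one_{I_k}$. For
$\sigma=\pm1$, let $P^\sigma\subset\R\times[0,d]$ consist of all points
$(x,j)$ with $j\in\{0,\dots,d\}$ and $\sigma\phi_j(x)>0$, together with all
vertical unit segments joining two such points. The sets $P^+$ and $P^-$
are disjoint, and $I_k\times\{0\}\subset P^{\sigma_k}$. Put $k$ and $l$ in
the same class if $\sigma_k=\sigma_l$ and the segments $I_k\times\{0\}$ and
$I_l\times\{0\}$ lie in the same path component of $P^{\sigma_k}$. Two
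paths in a closed half-plane whose endpoints interlace on the boundary must
meet. So the partition is noncrossing.

\emph{Step 2: the maximum principle.} Let $S$ be a class, say of sign $+$,
and let $C$ be its path component. Put $\psi=G(u-u_S)$. Since $Gu_S\ge0$,
we have $\psi_j\le\phi_j$ for $1\le j\le d$. For these $j$ define
\[
\eta_j(x)=\max\{\psi_j(x),0\}\,\one_C(x,j).
\]
Every component of the open set $\{\psi_j>0\}$ lies in $\{\phi_j>0\}$, so
$\one_C(\cdot,j)$ is constant on it. Thus $\eta_j$ equals $\psi_j$ on some
of these components and vanishes elsewhere. It follows that $\eta\in H^1$
and $\psi'\cdot\eta'=|\eta'|^2$ almost everywhere.

Suppose that $\eta_j(x)>0$, and let $i\in\{1,\dots,d\}$ with $|i-j|=1$. If
$\psi_i(x)>0$, then $\phi_i(x)>0$, so $(x,i)\in C$ and
$\eta_i(x)=\psi_i(x)$. In any case $\psi_i(x)\le\eta_i(x)$. As $A$ is
tridiagonal with nonpositive off-diagonal entries, we get
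$A\psi\cdot\eta\ge A\eta\cdot\eta$. Therefore
\[
\Ec(\eta,\eta)\le\Ec(\psi,\eta)=\int(u-u_S)\,\eta_1 .
\]
If $\eta_1(y)>0$ at a point $y\in I_l$ with $\sigma_l=+1$, then
$(y,0)\in C$, and so $l\in S$. Hence the last integral is at most $0$, and
$\eta=0$.

Now let $k\in S$ and $x\in I_k$. If $\psi_1(x)>0$, then $\phi_1(x)>0$, so
$(x,1)\in C$ and $\eta_1(x)>0$, which is false. Thus $\psi_1(x)\le0$, and
this is \eqref{eq:field}.

\emph{Step 3: the general case.} For large $n$, apply Steps 1 and 2 to
\[
u^n=u\one_{[-n,n)},\qquad
J_n(x)=\int_{(0,n]}e^{-\lceil n\lambda\rceil|x|/n}\,\nu(d\lambda).
\]
Here $J_n\le J$, and $J_n\to J$ pointwise off $0$. The blocks of $u^n$ are
the nonempty truncations of the blocks of $u$. We therefore get partitions
of finite intervals that exhaust $K$. By a diagonal argument, pass to a
subsequence along which, for each pair $k,l$, the statement that $k$ and
$l$ are in the same class is eventually true or eventually false. The limit
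relation is a noncrossing partition of $K$ into classes of constant sign.

Fix $k$ and $x\in I_k$. Let $S_n$ and $S$ be the classes of $k$ in the
$n$-th partition and in the limit. For large $n$,
\[
\sigma_k\int J_n(x-y)\,(u-u_{S_n})(y)\,\one_{[-n,n)}(y)\,dy\le0 .
\]
The integrand tends almost everywhere to $J(x-y)(u-u_S)(y)$. It is
dominated by $J(x-y)|u(y)|\one_{\R\setminus I_k}(y)$, which is integrable
by \eqref{eq:int}, because $I_k$ is open. This proves \eqref{eq:field}.
\end{proof}

\begin{proposition}\label{prop:once}
A stable step function changes sign at most once.
\end{proposition}

\begin{proof}
Let $u\not\equiv0$ be stable, and take the partition of
Lemma~\ref{lem:partition}. Say that a class \emph{reaches the left end} if
for every $k\in K$ it has an element $\le k$, and similarly for the right
end. Since the partition is noncrossing, each end is reached by at most one
class. Call a class \emph{inner} if it reaches neither end.

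An inner class $S$ is finite and contains no extreme element of $K$. So
$u_S$ is, up to a null set, a piece of $u$. Stability and \eqref{eq:field}
give
\begin{equation}\label{eq:zero}
\langle u_S,u-u_S\rangle=0 .
\end{equation}
If $S$ and $T$ were distinct inner classes of the same sign, then
\eqref{eq:zero} would give
$\langle u_{S\cup T},u-u_{S\cup T}\rangle=-2\langle u_S,u_T\rangle<0$,
contrary to stability. Hence there are at most four classes. If $K$ were
unbounded above, all large $k$ would then belong to the class that reaches
the right end. This is impossible, because the signs alternate. The same
holds on the left, so we may take $K=\{1,\dots,m\}$.

Suppose that $m\ge3$, and that the class $S$ of $2$ is inner. By
\eqref{eq:field} and \eqref{eq:zero}, the function $g=J*(u-u_S)$, which is
continuous on $I_2$, vanishes on a subinterval of $I_2$. Since $1\notin S$,
Fubini's theorem gives, for $x\in I_2$,
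\[
g(x)=\int\alpha(\lambda)e^{-\lambda x}\,\nu(d\lambda)
+\int\beta(\lambda)e^{\lambda x}\,\nu(d\lambda),
\]
where
\[
\alpha(\lambda)=\int_{I_1}e^{\lambda y}u(y)\,dy,\qquad
\beta(\lambda)=\int_{\sup I_2}^\infty e^{-\lambda y}(u-u_S)(y)\,dy .
\]
So on $I_2$ the function $g$ is the absolutely convergent two-sided Laplace
transform of a signed measure, whose parts on the two half-lines are given
by $\alpha\nu$ and $\beta\nu$. This measure is nonzero, because $u$ has one
sign on $I_1$. By uniqueness for the Laplace transform, $g$ cannot vanish
on an interval.

Thus the class of $2$ is not inner, and it must contain $m$. By symmetry,
the class of $m-1$ contains $1$. For $m=3$ this contradicts the alternation
of signs. For $m\ge4$ the indices $1<2<m-1<m$ form a crossing. Hence
$m\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
The first assertion follows from Lemma~\ref{lem:stable}(a) and
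Proposition~\ref{prop:once}. For the second, take
$N_X(x)=\max\{n:a_n\le x\}$ and $N_Y(x)=\max\{n:b_n\le x\}$; condition
\eqref{eq:int} does not depend on this choice. Then
\begin{equation}\label{eq:lagr}
u=\sum_n\bigl(\one_{[b_n,\infty)}-\one_{[a_n,\infty)}\bigr),
\end{equation}
and at each point all nonzero terms have the same sign. So if $a_n\ne b_n$,
then $u(\min\{a_n,b_n\})$ has the sign of $a_n-b_n$. The points
$\min\{a_n,b_n\}$ are nondecreasing in $n$, and the claim follows.
\end{proof}

As in the classical theory, being asymptotic counts as a crossing.

\begin{lemma}\label{lem:tail}
Let $u$ be an integer-valued stable step function. Suppose that on some
half-line $u$ is integrable and has a bounded number of jumps per unit
interval. Then $u$ does not take both signs.
\end{lemma}

\begin{proof}
Suppose that it does. By Proposition~\ref{prop:once} and symmetry, we may
assume that $u\le0$ on $(-\infty,c)$, that $u\ge0$ on $[c,\infty)$, and
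that the half-line is $[c,\infty)$. The measure of
$\{u\ne0\}\cap[n,n+1]$ tends to $0$ as $n\to\infty$. By the bound on the
jumps, there is $\varepsilon>0$ such that, for all large $n$, $u$ vanishes
on a subinterval of $[n,n+1]$ of length $\varepsilon$. Let $t_n$ be its
midpoint. The piece $w_n=u\one_{[c,t_n)}$ satisfies
\[
\langle w_n,u-w_n\rangle\le\langle w_n,u\one_{(-\infty,c)}\rangle
+J(\varepsilon)\int_c^\infty u\int_{t_n}^\infty u .
\]
The first term on the right is nonincreasing in $n$ and eventually
negative. The second tends to $0$. This contradicts stability.
\end{proof}

\section{Periodic ground states and the proof of the ordering theorem}

In this section and the next, $W$ is $1$-periodic.

\begin{lemma}\label{lem:periodic}
Let $p,q\ge1$ be integers, and suppose that $p$ particles can be placed
with finite energy in a half-open interval of length $q$. Then there is a
ground state $M$ with $N_M(x+q)=N_M(x)+p$ for all $x$.
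\end{lemma}

\begin{proof}
For $L=kq$ with $k\ge1$, put
\[
\theta_L(t)=\sum_{l\ge1}\bigl(V(lL+t)+V(lL-t)-2V(lL)\bigr),
\qquad V_L=V+\theta_L .
\]
For $|t|<L$ we have $0\le\theta_L(t)\le t^2\sum_{l\ge1}J(lL-|t|)<\infty$,
and this bound tends to $0$ as $L\to\infty$. The function $V_L$ is even and
continuous, with values in $(-\infty,\infty]$. On $(0,L)$ it satisfies
$V_L''(t)=\sum_{l\in\Z}J(t+lL)>0$. Because $F(\infty)=0$, shifting the
index in the partial sums shows that $V_L$ is $L$-periodic, and that
\begin{equation}\label{eq:fold}
\sum_{j=0}^{k-1}V_L(t+jq)=V_q(t)+\text{const}.
\end{equation}
Let $H_L$ be the energy of $kp$ particles on the circle $\R/L\Z$, with
$V_L$ in place of $V$. It is lower semicontinuous and not identically
infinite, so it has a minimizer $Y$ of finite energy.

We claim that $Y$ is $q$-periodic. Its translate by $-q$ is also a
minimizer. The function $u(x)=N_Y(x+q)-N_Y(x)-p$ on the circle has mean
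zero. If $u\not\equiv0$, it takes both signs. The proof of
Lemma~\ref{lem:exchange} applies on the circle, with $V_L''$ in place of
$J$. With $w=\max\{u,0\}$ it shows that the sum of the two energies can be
strictly lowered. This is impossible, so $u\equiv0$.

By \eqref{eq:fold}, $H_L=kH_q+\text{const}$ on $q$-periodic configurations.
Hence a fixed minimizer $M$ of $H_q$ minimizes every $H_L$. Regard $M$ as a
configuration on $\R$. Let $M'$ arise from it by moving a finite part $\xi$
to new positions $\xi'$; we may assume that $H(M'_R)<\infty$ for all $R$.
For large $L$, let $M^L$ be the result of repeating this move with period
$L$. Writing out the series for $V_L$ gives
\[
0\le H_L(M^L)-H_L(M)=\lim_{R\to\infty}\bigl(H(M'_R)-H(M_R)\bigr)
+\frac12\iint\theta_L(x-y)\,d\zeta(x)\,d\zeta(y),
\]
where $\zeta=\xi'-\xi$. The series yields the limit over whole periods. It
is also the limit over all $R$, since the contribution of a single distant
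particle tends to $0$. Letting $L\to\infty$ proves \eqref{eq:gs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that, for integers $p,q\ge1$, the function
\[
u(x)=\#(X\cap(x,x+q])-p
\]
does not take both signs. Suppose that it does. By
Lemma~\ref{lem:stable}(b) and Proposition~\ref{prop:once}, there are
$c\in\R$ and $\sigma\in\{\pm1\}$ with $\sigma u\le0$ on $(-\infty,c)$ and
$\sigma u\ge0$ on $[c,\infty)$.

\emph{Step 1: both tails of $u$ are nonintegrable.} A particle in
$[x,x+\frac12]$ is counted by $u(y)+p$ for every $y\in[x-\frac12,x)$. Hence
\[
\#\bigl(X\cap[x,x+\tfrac12]\bigr)\le p+2\int_{x-1/2}^x|u| .
\]
If $u$ were integrable on a half-line, it would therefore have a bounded
number of jumps per unit interval there. This is excluded by
Lemma~\ref{lem:tail}.

\emph{Step 2: comparison with a periodic ground state.} Since $u>0$
somewhere, Lemma~\ref{lem:periodic} applies and gives $M$. Put
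$v=N_X-N_M$, so that $v(x+q)-v(x)=u(x)$. By Step~1,
\[
\int_x^{x+q}\sigma v=\int_c^{c+q}\sigma v+\int_c^x\sigma u
\longrightarrow+\infty\qquad\text{as }x\to\pm\infty .
\]
Since $N_X$ is nondecreasing, $v(y)\ge v(x)-p$ for $x\le y\le x+q$. Thus
\[
\frac1q\int_{x-q}^xv-p\le v(x)\le\frac1q\int_x^{x+q}v+p ,
\]
and so $\sigma v(x)\to+\infty$ as $x\to\pm\infty$. Choose the additive
integer in $v$ so that $\sigma v<0$ somewhere. Then
$w=v\one_{\{\sigma v<0\}}$ is a nonzero piece of $v$, with $\sigma w\le0$.

Let $v_R=N_{X_R}-N_{M_R}$ agree with $v$ on $[-R,R]$. For large $R$ we have
$\sigma(v_R-w)\ge0$ everywhere, and $\sigma(v_R-w)\ge1$ on a fixed
interval. So $\langle w,v_R-w\rangle$ is bounded above by a negative
constant. This contradicts \eqref{eq:trunc} for the ground states $M$ and
$X$. Hence $u$ does not take both signs.

\emph{Step 3: conclusion.} If $X$ were bounded on one side, then for large
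$q$ some interval $(x,x+q]$ would be empty and another would contain at
least two particles. This is excluded by the case $p=1$. So $X$ has a
nondecreasing enumeration by $\Z$.

Let $p,q\ge1$. If $a_{n+p}-a_n<q$, then some interval $(x,x+q]$ contains
more than $p$ particles. If $a_{m+p}-a_m>q$, then $(a_m,a_m+q]$ contains
fewer than $p$. Both cannot happen, which is \eqref{eq:birk}. The other
values of $p,q$ are trivial or follow by reindexing.

For $p\ge1$ let $\alpha_p$ and $\beta_p$ be the infimum and the supremum of
$a_{n+p}-a_n$ over $n$. By \eqref{eq:birk} no integer lies strictly between
them, so $\beta_p-\alpha_p\le1$. The sequence $\alpha_p$ is superadditive
and $\beta_p$ is subadditive. By Fekete's lemma there is $\omega$ with
$\alpha_p\le p\omega\le\beta_p$ for all $p$. This gives \eqref{eq:omega},
and $\omega>0$ because $X$ is locally finite.
\end{proof}

\section{The classification and the case of zero substrate}

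\begin{lemma}\label{lem:closed}
If $(a_n)_{n\in\Z}$ is a ground state, so is $(a_{n+j}+m)_{n\in\Z}$ for
$j,m\in\Z$. If ground states $a^k$ with mean spacings
$\omega_k\to\omega\in(0,\infty)$ converge termwise to $a$, then $a$ is a
ground state of mean spacing $\omega$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:omega} passes to the limit. So in all the
configurations concerned, the number of particles in an interval differs
from its length divided by the mean spacing by at most a common constant.
Let $|t|\le r_0<r<R$. Summation by parts shows that the sum of $F(|y-t|)$
over the particles in $(r,R]$, or in $[-R,-r)$, is within $O(F(r-r_0))$ of
the corresponding integral against the mean density. These two integrals
also differ by $O(F(r-r_0))$. Hence
\begin{equation}\label{eq:far}
\Bigl|\sum_{r<|y|\le R}\sgn(y)F(|y-t|)\Bigr|\le CF(r-r_0),
\end{equation}
with $C$ independent of $k$, $t$, $r$ and $R$. For a move inside
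$[-r_0,r_0]$, the particles with $|y|>r$ therefore contribute
$O(F(r-r_0))$ to \eqref{eq:gs}, uniformly. In particular the limit in
\eqref{eq:gs} exists. It is unchanged by a bounded shift of the window
$[-R,R]$, which affects a bounded number of distant particles. This proves
the first assertion.

For the second, write $X^k$ and $X$ for the configurations, and take $r_0$
with $\pm r_0\notin X$. Let $\zeta$ be a configuration in $(-r_0,r_0)$ with
as many particles as $X_{r_0}$. For large $k$ we may replace $X^k_{r_0}$ by
$\zeta$. This gives $H(X^k_{r_0})\le H(\zeta)+T_k$, where $T_k$ is the
change in the interaction with the particles outside $[-r_0,r_0]$. By
\eqref{eq:far}, $T_k$ tends to the corresponding finite quantity $T$ for
$X$. By lower semicontinuity, $H(X_{r_0})\le H(\zeta)+T$. The choice
$\zeta=X^{k_0}_{r_0}$, with $k_0$ large, shows that $H(X_{r_0})<\infty$. As
$\zeta$ and $r_0$ vary we obtain \eqref{eq:gs}.
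\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(a) A period contains at most $\kappa$ particles, so the condition is
necessary. For rational $\omega$ it is sufficient by
Lemma~\ref{lem:periodic}. For irrational $\omega$, take ground states with
rational mean spacings $\omega_k\downarrow\omega$ and $a^k_0\in[0,1)$. A
subsequence converges by \eqref{eq:omega}, and Lemma~\ref{lem:closed}
applies.

(b) The ground states $(a_{n+kp}-kq)_n$ depend monotonically on $k\in\Z$,
by \eqref{eq:birk}. They stay within distance $1$ of $a$, by
\eqref{eq:omega}. Let $a^\pm$ be their limits as $k\to\pm\infty$, and use
Lemma~\ref{lem:closed}.

(c) Let $\Gamma=\omega\Z+\Z$, a dense subgroup of $\R$, and let $a$ be a
ground state of mean spacing $\omega$. If $j\omega+m>0$, then
$a_{n+j}+m\ge a_n$ for all $n$, because iterating the other alternative in
\eqref{eq:birk} would contradict \eqref{eq:omega}. So
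$h_a(n\omega+m)=a_n+m$ defines a nondecreasing function on $\Gamma$. Extend
it by $h_a(t)=\sup\{h_a(t'):t'\in\Gamma,\ t'\le t\}$. Then
$h_a(t+1)=h_a(t)+1$.

Let $b$ be another ground state of mean spacing $\omega$, and let
$\tau=j\omega+m\in\Gamma$. The function $f_\tau(t)=h_b(t+\tau)-h_a(t)$ is
$1$-periodic, and $f_\tau(n\omega)=b_{n+j}+m-a_n$. This sequence changes
sign at most once, by Theorem~\ref{thm:cross}; the difference of the
counting functions is bounded by \eqref{eq:omega}. The points $n\omega$,
$n\ge0$, visit every arc of $\R/\Z$ infinitely often. So $f_\tau$ cannot
take both signs at points of continuity. Moreover
$\int_0^1f_\tau=\tau-\tau_0$ for a constant $\tau_0$. Hence
$\int_0^1|f_\tau|=|\tau-\tau_0|$. Letting $\tau\to\tau_0$ in $\Gamma$, we
get $h_b(\cdot+\tau_0)=h_a$ almost everywhere. These two monotone functions
thus have the same one-sided limits. Since $b_n=h_b(n\omega)$, the asserted
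bounds hold for $b$, with $h=h_a$ and $\alpha=-\tau_0$.

The bounding sequences are limits of the translates $(h(n\omega+\tau))_n$
of $a$, as $\tau\in\Gamma$ tends to $\alpha$ from one side. So they are
ground states. If two ground states have parameters $\alpha<\alpha'$, they
are ordered, because $h$ is monotone. If $b$ and $b'$ have the same
parameter, then $\sum_n|b_n-b'_n|$ is at most the sum of the jumps of $h$
in one period, hence at most $1$. The function \eqref{eq:lagr} for this
pair is then integrable. By Lemmas~\ref{lem:stable}(a) and~\ref{lem:tail}
it has one sign, so $b$ and $b'$ are ordered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pv}]
An arithmetic progression satisfies \eqref{eq:pv} by symmetry. Conversely,
assume \eqref{eq:pv}, and translate so that $0\in X$. Let $\Phi_R(x)$ be
the sum in \eqref{eq:pv}, and let $\Phi^0_R(x)$ be the same sum taken over
$y\in X_R\setminus\{x\}$.

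We first show that $\Phi_R^0(x)\to0$ for each $x\in X$. This is clear for
$x=0$, and by symmetry we may assume $x>0$. For $R>x$ put
\begin{align*}
A_R&=\Phi^0_R(x)-\Phi_R(0)
=\text{const}+\sum_{y\in X_R\setminus[0,x]}\bigl|F(|y-x|)-F(|y|)\bigr|,\\
B_R&=\Phi_R(x)-\Phi^0_R(x)
=\sum_{y\in X\cap((R,R+x]\cup[-R,x-R))}F(|y-x|).
\end{align*}
Then $A_R$ is nondecreasing, $B_R\ge0$, and $A_R+B_R\to0$. So both $A_R$
and $B_R$ converge. The terms of $A_R$ are at least $xJ(|y|+x)$, whence
$\sum_{y\in X}J(1+|y|)<\infty$. If $f(R)$ is the number of terms of $B_R$,
it follows that $\int^\infty J(R)f(R)\,dR<\infty$. Since
$B_R\le F(R-x)f(R)$, \eqref{eq:subseq} shows that the limit of $B_R$ is
$0$. Thus $\Phi_R^0(x)\to0$.

Let $W=0$, and let $X'$ arise from $X$ by moving finitely many particles.
For large $R$, match $X_R$ with $X'_R$ in increasing order. The
displacements $\delta(x)$ do not depend on $R$, and only finitely many are
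nonzero. Since $V$ is convex on $[0,\infty)$,
\[
H(X'_R)-H(X_R)\ge\sum_x\delta(x)\,\Phi^0_R(x)\longrightarrow0 .
\]
So $X$ is a ground state. The class \eqref{eq:F} is invariant under
scaling, so Theorem~\ref{thm:main} applies with any period $t>0$. By
\eqref{eq:birk} with $p=q=1$, no $t>0$ lies strictly between two gaps of
$X$. Hence all gaps are equal.
\end{proof}

\section{Harmonic chains with long-range springs}\label{sec:harm}

Let $\gamma(k)=\int_{(0,\infty)}e^{-\lambda|k|}\,\nu_0(d\lambda)$ for
integers $k\ne0$, with a positive measure $\nu_0\ne0$, and assume that
$\sum_{k\ne0}\gamma(k)<\infty$. The main example is $\gamma(k)=|k|^{-1-s}$
with $s>0$. For an arbitrary real sequence $a=(a_n)_{n\in\Z}$ put
\[
E_R(a)=\frac12\sum_{-R\le i<j\le R}\gamma(j-i)(a_j-a_i)^2
+\sum_{|i|\le R}W(a_i).
\]
In this section, $a$ is a ground state if all $E_R(a)$ are finite and
$\liminf_{R}(E_R(a')-E_R(a))\ge0$ whenever $a'-a$ has finite support.

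\begin{theorem}\label{thm:harm}
Let $W$ be $1$-periodic, and let $a$ be a ground state with
$\sum_{j\ne0}\gamma(j)|a_{j+1}-a_j|<\infty$. Then $a$ satisfies
\eqref{eq:birk}.
\end{theorem}

The summability condition holds whenever the spring forces on a particle
converge absolutely. It also holds whenever the increments of $a$ are
bounded.

\begin{proof}
If two sequences with difference $u$ exchange their entries on a finite set
$S\subset[-R,R]$, the sum of their energies $E_R$ changes by
\begin{equation}\label{eq:hswap}
\sum_{i\in S}\ \sum_{j\notin S,\ |j|\le R}\gamma(i-j)\,u_iu_j .
\end{equation}
Fix $p\ge1$ and $q\in\Z$, and suppose that $u_j=a_{j+p}-q-a_j$ takes both
signs.

\emph{Step 1: a single crossing.} By the hypothesis and dominated
convergence, $\gamma(j)a_j\to0$ as $|j|\to\infty$. So a bounded shift of
the window does not affect the limit of an energy change, and
$(a_{j+p}-q)_j$ is a ground state. Also
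$\sum_{j\ne0}\gamma(j)|u_j|<\infty$. Define a kernel $J$ as in
Section~\ref{sec:planar} by
\[
\nu(d\lambda)=\frac{(\lambda/2)^2}{\sinh^2(\lambda/2)}\,\nu_0(d\lambda).
\]
Then $\langle\one_{[i,i+1)},\one_{[j,j+1)}\rangle=\gamma(i-j)$ for $i\ne j$.
By \eqref{eq:hswap}, the step function $x\mapsto u_{\lfloor x\rfloor}$ is
stable. By Proposition~\ref{prop:once} it changes sign exactly once.
Replacing $(a,q,W)$ by $(-a,-q,W(-\,\cdot))$ if necessary, we have
$u_j\le0$ for $j<j_0$ and $u_j\ge0$ for $j\ge j_0$.

Neither tail of $u$ is summable. If, say, the right tail were, take
$S=[j_0,t]$ and let $t\to\infty$. The positive terms of \eqref{eq:hswap}
would sum to at most $\gamma(1)\sum_{i\ge j_0}u_i\sum_{j>t}u_j\to0$, while
the negative terms would persist.

\emph{Step 2: a periodic ground state.} For a positive multiple $L$ of $p$,
minimize
\[
E^L(\varphi)=\frac14\sum_{i=1}^L\sum_{j\ne i}\gamma(i-j)(\varphi_i-\varphi_j)^2
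+\sum_{i=1}^LW(iq/p+\varphi_i)
\]
over $L$-periodic sequences $\varphi$. A minimizer exists, because $E^L$ is
lower semicontinuous and its sublevel sets are compact modulo integer
constants. With $\varphi$, also $\varphi_{\cdot+p}$ is a minimizer. Their
difference has mean zero. If it were nonzero, exchanging the entries where
it is positive would strictly lower the sum of the two energies. So
minimizers are $p$-periodic. On such sequences $E^L=(L/p)E^p$, so a fixed
minimizer $\varphi$ of $E^p$ minimizes every $E^L$.

Put $m_i=iq/p+\varphi_i$. Repeating a finitely supported perturbation
$\delta$ with period $L$ and letting $L\to\infty$ shows that $m$ is a
ground state. Indeed, the linear part of $m$ adds to the energy change only
the term $\frac qp\sum_i\delta_i\sum_{j\ne i,\,|j|\le R}\gamma(i-j)(i-j)$,
which is $O(R\gamma(R))=o(1)$.

\emph{Step 3: comparison.} Let $D=a-m$, so that $D_{j+p}-D_j=u_j$. By
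Step~1, $D\ge-B$ for some $B$, and $D_j+\dots+D_{j+p-1}\to+\infty$ as
$j\to\pm\infty$. Given $j$, let $l$ be the integer in $(D_j,D_j+1]$. Apply
\eqref{eq:hswap} to the ground states $m+l$ and $a$, with $S=\{j\}$. Since
$D_j-l<0$, we obtain
\[
\sum_{i\ne j}\gamma(i-j)(D_i+B)\le(D_j+B+1)\sum_{k\ne0}\gamma(k).
\]
So $D_i+B\le C(D_j+B+1)$ for $|i-j|<p$, and $D_j\to+\infty$ as
$j\to\pm\infty$. Now take an integer $l$ for which the finite set
$S=\{j:D_j<l\}$ is nonempty. For $m+l$ and $a$, all terms of
\eqref{eq:hswap} are then nonpositive, and some are negative. This
contradicts the fact that both are ground states.
\end{proof}

\section{Remarks}

\begin{remark}[The role of complete monotonicity]
Convexity alone does not give single crossing. Take a harmonic chain with
$W=0$ in which only $\gamma(\pm1)$ and $\gamma(\pm2)$ are positive. If
$z<-1$ solves $z+z^{-1}=-2-\gamma(1)/\gamma(2)$, then $a_n=z^n$ is an
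equilibrium, hence a ground state. It crosses the ground state $0$ at every
step; compare \cite{MR15}. Theorem~\ref{thm:harm} shows that such states
cannot occur for completely monotone springs, although they can appear when
those springs are truncated.
\end{remark}

\begin{remark}[What the proof uses]
The substrate cancels in every exchange, so it needs no smoothness or
smallness. Lower semicontinuity is needed only to obtain minimizers and to
pass to limits. The proof makes no use of a recurrent random walk, which is
the mechanism in \cite{Fer26}. It therefore also covers $s<1$, where the
walk with jump weights $|k|^{-1-s}$ is transient.
\end{remark}

\paragraph{Related work.}
For crystallization in general, see the survey \cite{BL15}. The exchange
argument, the construction of periodic minimizers, and the route from a
crossing lemma to hull functions are classical for short range
\cite{ALD83,Ban88}; we have adapted them to singular and nonsummable
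interactions. The representation of a nonlocal operator by a local one in a
half-space is due to Caffarelli and Silvestre \cite{CS07} for the
fractional Laplacian. Kwa\'snicki and Mucha \cite{KM18} extended it to
complete Bernstein functions of the Laplacian, using Krein's theory of
strings. Frank and Lenzmann \cite{FL13} combined such an extension with
planar topology to bound the number of sign changes of an eigenfunction,
and our use of nodal domains is inspired by theirs. The new ingredients are
Lemma~\ref{lem:partition} and its use in Proposition~\ref{prop:once}.

When the particles are confined to $\Z$, the ordered configurations are the
generalized Wigner lattices of Hubbard \cite{Hub78} and of Pokrovsky and
Uimin \cite{PU78}. See \cite{vEKM20} for their relation to Sturmian words,
and \cite{SX26} for a recent study from the viewpoint of Aubry--Mather
theory. We claim no novelty for this lattice gas when the interaction is
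summable.

\paragraph{Scope.}
Corollary~\ref{cor:pv} contains the theorem of \cite{Fer26}, and it settles
the principal-value question raised there for all the forces $d^{-s}$. We
know of no earlier single crossing theorem for chains of infinite range,
and of no earlier proof that all their ground states in a general periodic
substrate are ordered. We do not treat forces that are not completely
monotone. For rational mean spacing, we do not determine which pairs of
periodic ground states are joined by a heteroclinic one.

\end{document}
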